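\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\pv#1{\ensuremath{\mathsf{#1}}}
\newcommand{\barH}{\ensuremath{\bar{\mathsf H}}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gH}{\mathrel{\mathcal H}}
\newcommand{\Zp}{\mathbb Z/p\mathbb Z}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Minimum ideals of free profinite semigroups]{Free profinite
  semigroups are determined by their minimum ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the free profinite monoid on a finite alphabet with at
  least two letters is the full translational hull of its minimum ideal.
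  The same holds for the free pro-\barH\ monoid, where \pv H is a
  nontrivial pseudovariety of groups, if and only if every group in \pv H
  is a quotient of a group in \pv H by a normal subgroup containing its
  centralizer. We also show that the free profinite semigroup and its
  minimum ideal admit only one compact semigroup topology. Thus the minimum
  ideal, as an abstract semigroup, determines the whole profinite
  semigroup, and its automorphism group is the symmetric group on the
  alphabet. Along the way, we prove a conjecture of Steinberg on the
  idempotent generated part of the minimum ideal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The free profinite semigroup on a finite alphabet $A$ assembles all finite
$A$-generated semigroups into one compact object. Its clopen subsets
correspond to the regular languages over $A$, and its elements provide the
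equations that define pseudovarieties
\cite{Almeida,RhodesSteinberg}. Much work has therefore gone into its
structure, and particularly into that of its minimum ideal $K$. Suppose
that $|A|\ge2$. Then $K$ is a completely simple semigroup with continuum
many rows and columns. Steinberg \cite{Steinberg} answered a question of
Margolis by showing that its maximal subgroup is a free profinite group of
countable rank, a result later extended to non-periodic irreducible sofic
shifts \cite{CostaSteinberg}. None of these data depends on $A$. Whatever
$K$ knows about the alphabet must be recorded in its sandwich matrix.

Almeida and Kl\'ima \cite{AK} obtained substantial information about that
matrix. For a nontrivial pseudovariety of groups \pv H, let \barH\ consist
of the finite semigroups with subgroups in \pv H. They proved that the free
pro-\barH\ semigroup acts faithfully on each side of its minimum ideal $K$.
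It therefore embeds in the translational hull $\Omega(K)$, the monoid of
all linked pairs of left and right translations of $K$. They applied
results of this kind to join irreducibility and to orderability, and
expressed the hope that the representation in $\Omega(K)$ would also help
to understand relatively free profinite semigroups themselves.

We show that this representation gives a complete description. Once an
identity element is adjoined, it is \emph{onto}: every bitranslation of the
minimum ideal of the free profinite monoid is multiplication by a unique
pseudoword. No continuity needs to be assumed. We also determine exactly
the nontrivial pseudovarieties \pv H for which this holds in the free
pro-\barH\ monoid (Theorem~\ref{t:hull}); they include all those closed
under extension. For every nontrivial \pv H, each bitranslation at least
acts on $\mathcal H$-classes as a pseudoword does
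(Theorem~\ref{t:Hclasses}). It follows that minimum ideals over alphabets
of different sizes are never isomorphic.

The second main result is that the topology can be recovered as well. By
the theorem of Nikolov and Segal \cite{NS}, homomorphisms from finitely
generated profinite groups to finite groups are continuous. This fails for
free profinite semigroups, since the finite words can be separated from all
other elements by a homomorphism onto the two-element semilattice.
Nevertheless, we prove that the free profinite semigroup and its minimum
ideal each carry only one compact semigroup topology
(Theorem~\ref{t:topology}). Combining the two results, we find that every
abstract isomorphism between minimum ideals of free profinite semigroups of
finite rank at least two just renames the letters
(Corollary~\ref{c:rigid}). In particular, $K$ has exactly $|A|!$
automorphisms, although its maximal subgroup has uncountably many. Such
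rigidity is not a formal consequence of freeness: if \pv H is the
pseudovariety of elementary Abelian $p$-groups, there are discontinuous
automorphisms that fix every finite word (Proposition~\ref{p:wild}).

Our basic tool is to cut pseudowords at the occurrences of an unbordered
word and to multiply, in a finite group, values assigned to the pieces.
This device is not new. It is a form of Sch\"utzenberger's construction for
codes of bounded synchronization delay \cite{Schutzenberger,DW}, and it is
close to the combination of the de Bruijn encoding with the synthesis
construction in \cite{AK}. In Section~\ref{sec:Hclasses}, we use it to turn
the equation linking two translations into a functional equation, whose
solutions are then identified. In Section~\ref{sec:embedding}, we use it to
solve embedding problems for the maximal subgroup, as in \cite{Steinberg},
but with prescribed entries of the sandwich matrix. This supplies what is
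needed about the maximal subgroup in the last two sections. It also proves
Steinberg's conjecture that the maximal subgroup of the closed subsemigroup
generated by the idempotents of $K$ is free (Theorem~\ref{t:idempotents}).

The classification of finite simple groups is used only in
Section~\ref{sec:topology}, through \cite{LM,NS}. That section ends with a
table of the results and of the cases that remain open.

\section{Preliminaries}
\label{sec:prelims}

We refer to \cite{Almeida,RhodesSteinberg} for profinite semigroups and to
\cite{RZ} for profinite groups. Compact spaces are Hausdorff, and
multiplication in a topological semigroup is jointly continuous.

\subsection{The minimum ideal and its bitranslations}
\label{sec:notation}

Throughout, \pv H is a nontrivial pseudovariety of groups and $p$ is a
prime with $\Zp\in\pv H$. All alphabets are finite and have at least two
letters. We fix an alphabet $A$ and distinct letters $a,b\in A$. We write
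$F=F_A=(\overline\Omega_A\barH)^1$ for the free pro-\barH\ monoid on $A$,
and $K=K_A$ for its minimum ideal. When \pv H consists of all finite
groups, $F$ is the free profinite monoid.

A \emph{finite quotient} is a continuous homomorphism $\theta$ from $F$
onto a finite monoid. The free monoid $A^*$ is dense in $F$, and its
elements are called \emph{words}. A function from $A^*$ to a finite set
extends continuously to $F$ if and only if its fibers are
\emph{recognizable}, by which we mean recognized by monoids in \barH. Finite
languages are recognizable, and recognizable languages are closed under
Boolean operations and concatenation. For a word $u$, the mappings
$z\mapsto uz$ and $z\mapsto zu$ of $F$ are injective and have clopen images.
An element of $F$ has exactly one prefix and one suffix of length $n$,
unless it is a word of length less than $n$. See \cite[Section~2]{AK} for
these facts.

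The semigroup $K$ is completely simple. It consists of the elements of $F$
that have every word as a factor. For a finite quotient $\theta$, the set
$\theta(K)$ is the minimum ideal of $\theta(F)$. Elements of $F$ are
$\mathcal R$-equivalent if and only if their images in all finite quotients
are, and likewise for $\mathcal L$. By Green's Lemma, multiplication on
either side by an element of $K$ is injective on each $\mathcal H$-class of
$K$.

We fix an idempotent $e\in K$ and let $G=eKe=eFe$ be its maximal subgroup.
For $x\in F$, let $q_x$ be the inverse of $exe$ in $G$. Then $q_xxe=e$, and
so $xq_x$ is idempotent. If $\theta(x)\in\theta(K)$, then the idempotent
$\theta(xq_x)$ is $\mathcal R$-equivalent to $\theta(x)$, whence
\begin{equation}
  \label{eq:q}
  \theta(xq_xx)=\theta(x).
\end{equation}

A \emph{bitranslation} of a semigroup $S$ is a pair $(\lambda,\rho)$ of
mappings $S\to S$, not assumed continuous, such that
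\[
  \lambda(st)=\lambda(s)t,\qquad \rho(st)=s\rho(t),\qquad
  s\lambda(t)=\rho(s)t\qquad(s,t\in S).
\]
The last condition says that $\lambda$ and $\rho$ are \emph{linked}. With
the product $(\lambda,\rho)(\lambda',\rho')=(\lambda\lambda',\rho'\rho)$,
the bitranslations form the \emph{translational hull} $\Omega(S)$. Each
$x\in F$ \emph{induces} the bitranslation $(t\mapsto xt,\ s\mapsto sx)$ of
$K$, and this defines a homomorphism $\omega^K:F\to\Omega(K)$. For any
bitranslation of $K$, the equality $\lambda(t)=\lambda(t)t^\omega$ shows
that $\lambda(t)\gL t$. Dually, $\rho(s)\gR s$. Since reversal of words
extends to an anti-automorphism of $F$, all our results have left-right
duals.

\subsection{Markers}
\label{sec:markers}

A \emph{marker} is a word $w\in a^2A^*b^2$ such that no nonempty proper
prefix of $w$ is a suffix of $w$. Two occurrences of a marker in a word
cannot overlap. Every word $v$ is a factor of the marker $a^{|v|+2}bvb^2$.
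Hence, given a finite quotient $\theta$ and finitely many elements of
$F\setminus K$, there is a marker $w$ which is a factor of none of those
elements and satisfies $\theta(w)\in\theta(K)$.

For a marker $w$, let $Y=Y_w=F\setminus FwF$. This set is clopen and closed
under taking factors. Every word has a unique factorization
\begin{equation}
  \label{eq:cut}
  z=y_0wy_1w\cdots wy_n\qquad(n\ge0,\ y_i\in Y),
\end{equation}
and we put $\ell(z)=y_0$ and $r(z)=y_n$. For a recognizable language $L$,
the language $\ell^{-1}(L)=(L\cap Y)(\{1\}\cup wA^*)$ is recognizable. So
$\ell$ extends to a continuous mapping $F\to Y$, and so does $r$. By
continuity and compactness,
\begin{align*}
  &\ell(y)=\ell(ywz)=y &&(y\in Y,\ z\in F),\\
  &\ell(zz')=\ell(z)\quad\text{and}\quad z\in\ell(z)wF
  &&(z\in FwF,\ z'\in F),
\end{align*}
and dually for $r$. In particular, $\ell$ is constant on each
$\mathcal R$-class of $K$. Conversely, if $\theta(w)\in\theta(K)$, then
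\begin{equation}
  \label{eq:R}
  \theta(z)\gR\theta(\ell(z)w)\quad\text{and}\quad
  \theta(z)\gL\theta(w\,r(z))\qquad(z\in K).
\end{equation}

Let $y,y'\in Y$. If $yy'\notin Y$, then there are unique factorizations
\begin{equation}
  \label{eq:straddle}
  y=y_1w_1,\qquad y'=w_2y_2,\qquad w=w_1w_2
  \qquad(w_1,w_2\in A^+),
\end{equation}
so that $yy'=y_1wy_2$ with $y_1,y_2\in Y$. Indeed, existence passes from
words to limits, and uniqueness follows from the absence of overlaps and
from cancelation.

We shall test translations against the words
\[
  u_k=b^kab\quad\text{and}\quad v_k=aba^k\qquad(k\ge0).
\]
An element of $F$ has at most one $u_k$ as a prefix and at most one $v_k$
as a suffix. No occurrence of $a^2$ can start within $u_k$, and no
occurrence of $b^2$ can end within $v_k$. Thus, for every marker,
\[
  u_kY\subseteq Y,\qquad Yv_k\subseteq Y,\qquad
  \ell(u_kz)=u_k\ell(z)\quad(z\in F).
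\]

\subsection{Products along a marker}
\label{sec:products}

The next lemma is essentially a special case of a result of
Sch\"utzenberger \cite{Schutzenberger}; see also \cite{DW}. We give a proof
because we shall need the formula it contains.

\begin{Lemma}
  \label{l:P}
  Let $w$ be a marker, let $\Gamma\in\pv H$, and let $f:Y\to\Gamma$ be
  continuous. Then $f$ has a unique continuous extension $P_f:F\to\Gamma$
  such that $P_f(zwz')=P_f(z)P_f(z')$ for all $z,z'\in F$. Moreover,
  \begin{equation}
    \label{eq:cocycle}
    P_f(zz')=P_f(z)\,\partial_f(z,z')\,P_f(z'),
  \end{equation}
  where
  $\partial_f(z,z')=f(r(z))^{-1}\,P_f\bigl(r(z)\ell(z')\bigr)\,
  f(\ell(z'))^{-1}$.
\end{Lemma}

\begin{proof}
  For a word \eqref{eq:cut}, we have to put $P_f(z)=f(y_0)\cdots f(y_n)$.
  This gives uniqueness, and both formulas then hold for words. It remains
  to show that this function extends continuously to $F$.

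  For words $y,y'\in Y$, the value $P_f(yy')$ is $f(yy')$ if $yy'\in Y$,
  and it is $f(y_1)f(y_2)$ in the case \eqref{eq:straddle}. These
  expressions define a continuous function on $Y\times Y$. Hence
  $\partial_f$ extends continuously to $F\times F$. Choose a finite quotient
  $\eta:F\to M$ such that $\partial_f$ factors through $\eta\times\eta$,
  while $f\circ\ell$ and the characteristic function of $Y$ factor through
  $\eta$. Then $z\mapsto(\eta(z),P_f(z))$ is a homomorphism from $A^*$ onto
  a finite monoid $M'\subseteq M\times\Gamma$, with product
  \[
    (m,g)(m',g')=\bigl(mm',g\,\partial_f(m,m')\,g'\bigr).
  \]

  We check that $M'\in\barH$. Let $Q$ be a subgroup of $M'$ and let $Q_1$
  be its projection to $M$. If $Q_1$ misses the ideal $\eta(FwF)$, then the
  first component of an element of $Q$ determines the second, so that
  $Q\simeq Q_1$. Otherwise, $Q_1$ lies in that ideal. Since
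  $\partial_f(z_0z,z'z_1)=\partial_f(z,z')$ for $z,z'\in FwF$, the function
  $\partial_f$ then takes a constant value $c$ on $Q_1\times Q_1$. Thus
  $(m,g)\mapsto(m,gc)$ embeds $Q$ in $Q_1\times\Gamma$. In both cases
  $Q\in\pv H$.
\end{proof}

When $\Gamma=\Zp$, we use additive notation. Since $Y$ is zero-dimensional,
the values of a continuous function $f$ may be prescribed freely at
finitely many points.

\subsection{Faithfulness}
\label{sec:faithful}

Part (b) of the following lemma is due to Almeida and Kl\'ima
\cite[Section~5]{AK}, and part (a) is a variant of the results in
\cite[Section~4]{AK}. The proofs are short in the present notation.

\begin{Lemma}
  \label{l:faithful}
  Let $x,x'\in F$.
  \begin{enumerate}[(a)]
  \item If $x\notin K$ and $xt\gR x't$ for all $t\in K$, then $x=x'$.
  \item If $xt=x't$ for all $t\in K$, then $x=x'$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
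  (a) Choose a marker $w$ with $x\in Y$. Then
  $\ell(x'v_kwe)=\ell(xv_kwe)=xv_k$. As this depends on $k$, we have
  $x'\in Y$. Hence $x'v_k=xv_k$, and $x'=x$.

  (b) By (a), we may assume that $x,x'\in K$, in which case $x\gR x'$. For
  any marker $w$, write $x=zwy$ and $x'=z'wy'$, where $y=r(x)$ and
  $y'=r(x')$. Let $f:Y\to\Zp$ be continuous. Applying $P_f$ to the equality
  $xv_kwe=x'v_kwe$, we see that $f(yv_k)-f(y'v_k)$ does not depend on $k$.
  If $y\ne y'$, this fails for a function $f$ which is $1$ at $yv_0$ and
  $0$ at $y'v_0$, $yv_1$, and $y'v_1$. So $r(x)=r(x')$ for every marker,
  and \eqref{eq:R} gives $x\gL x'$. Now $x=x'$ by Green's Lemma.
\end{proof}

\section{The action of a bitranslation on
  \texorpdfstring{$\mathcal H$}{H}-classes}
\label{sec:Hclasses}

Given a bitranslation, we have to produce a pseudoword that induces it. The
following lemma finds an approximation to that pseudoword by looking at
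what $\rho$ appends to a suitable test element.

\begin{Lemma}
  \label{l:matching}
  Let $(\lambda,\rho)\in\Omega(K)$, let $w$ be a marker for which
  $\ell\circ\lambda$ is not constant, and let $T$ be a finite subset of
  $K$. For all sufficiently large $k$, there is $x_k\in Y$ such that
  \[
    r\bigl(\rho(ewu_k)\bigr)=u_kx_k
    \qquad\text{and}\qquad
    \ell(x_kt)=\ell(\lambda(t))\quad(t\in T).
  \]
\end{Lemma}

\begin{proof}
  Enlarging $T$, we may assume that $\ell\circ\lambda$ is not constant on
  $T$ and that $T$ contains $be$, $v_0we$, $v_1we$, and $v_2we$. Write
  \[
    \rho(ewu_k)=z_kwr_k,\qquad
    \lambda(t)=\ell(\lambda(t))\,w\,\hat t,\qquad
    t=\ell(t)\,w\,\check t,
  \]
  where $r_k=r(\rho(ewu_k))$, and put
  \[
    m_{k,t}=u_k\ell(\lambda(t)),\qquad n_{k,t}=\ell(r_kt).
  \]
  Our aim is to show that $m_{k,t}=n_{k,t}$ when $k$ is large.

  Let $E\subseteq Y$ consist of the elements $m_{0,t}$ and $n_{0,t}$
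  ($t\in T$), together with all $y$ such that $\ell(t)=w_2y$ for some
  $t\in T$ and some suffix $w_2$ of $w$. By cancelation, $E$ is finite. Let
  $f:Y\to\Zp$ be a continuous function that vanishes on $E$. Then
  \[
    P_f\bigl(r_k\ell(t)\bigr)=f(n_{k,t})\qquad(k\ge0,\ t\in T).
  \]
  Indeed, either $r_k\ell(t)$ lies in $Y$ and is equal to $n_{k,t}$, or by
  \eqref{eq:straddle} it has the form $n_{k,t}wy$ with $y\in E$. As
  $\lambda$ and $\rho$ are linked, we have $ewu_k\lambda(t)=z_kwr_kt$.
  Applying $P_f$, we obtain
  \[
    f(m_{k,t})-f(n_{k,t})
    =\bigl(P_f(z_k)-P_f(e)\bigr)+\bigl(P_f(\check t)-P_f(\hat t)\bigr).
  \]
  The left side vanishes for $k=0$, so the last term on the right does not
  depend on $t\in T$. Therefore, for every $k$,
  \begin{equation}
    \label{eq:functional}
    f(m_{k,t})-f(n_{k,t})=f(m_{k,t'})-f(n_{k,t'})\qquad(t,t'\in T).
  \end{equation}

  Now let $k$ be so large that $u_k$ is not a prefix of any element of $E$,
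  and abbreviate $m_{k,t}$ and $n_{k,t}$ to $m_t$ and $n_t$. No $m_t$
  belongs to $E$. Suppose that $m_t\ne m_{t'}$. If $m_t$ differed from both
  $n_t$ and $n_{t'}$, then a function $f$ which is $1$ at $m_t$ and $0$ on
  $E\cup\{m_{t'},n_t,n_{t'}\}$ would violate \eqref{eq:functional}.
  Exchanging the roles of $t$ and $t'$, we conclude that
  \begin{equation}
    \label{eq:pairs}
    m_t\ne m_{t'}\quad\Longrightarrow\quad
    \{m_t,m_{t'}\}=\{n_t,n_{t'}\}.
  \end{equation}
  The function $m$ is not constant on $T$. So, by \eqref{eq:pairs}, every
  value of $n$ is a value of $m$. The function $n$ takes the three distinct
  values $r_kv_0$, $r_kv_1$, and $r_kv_2$. Hence, given $t\in T$, there are
  $t',t''\in T$ such that $m_t$, $m_{t'}$, and $m_{t''}$ are distinct. By
  \eqref{eq:pairs} again,
  \[
    n_t\in\{m_t,m_{t'}\}\cap\{m_t,m_{t''}\}=\{m_t\}.
  \]

  Thus $u_k$ is a prefix of $r_kt$ for every $t\in T$. If $r_k$ were a word
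  shorter than $u_k$, then both $r_ka$ and $r_kb$ would be prefixes of
  $u_k$, since $T$ has elements starting with each of these letters. So
  $r_k=u_kx_k$ for some $x_k\in Y$. Finally,
  $u_k\ell(x_kt)=n_t=m_t=u_k\ell(\lambda(t))$, and we may cancel $u_k$.
\end{proof}

\begin{Thm}
  \label{t:Hclasses}
  Let \pv H be any nontrivial pseudovariety of groups and let
  $(\lambda,\rho)\in\Omega(K)$. Either $(\lambda,\rho)$ is induced by an
  element of $K$, or there is $x\in F\setminus K$ such that
  $\lambda(t)\gH xt$ and $\rho(s)\gH sx$ for all $s,t\in K$.
\end{Thm}

\begin{proof}
  Suppose that $\lambda(K)$ lies in a single $\mathcal R$-class, and let
  $e'$ be an idempotent of that class. For $x=\rho(e')$, we have
  $\lambda(t)=e'\lambda(t)=xt$. Then $\rho(s)t=sxt$ for all $t\in K$, and
  Lemma~\ref{l:faithful} gives $\rho(s)=sx$. So the first alternative
  holds. By duality, we may from now on assume that $\lambda(K)$ meets two
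  $\mathcal R$-classes and that $\rho(K)$ meets two $\mathcal L$-classes.

  For a finite quotient $\theta$ and a finite set $T\subseteq K$, consider
  the closed set
  \[
    X(\theta,T)=\{x\in F:\theta(xt)\gR\theta(\lambda(t))
    \text{ for all }t\in T\}.
  \]
  We claim that it is nonempty. Refining $\theta$, we may assume that
  $\theta(\lambda(K))$ meets two $\mathcal R$-classes. Choose a marker $w$
  with $\theta(w)\in\theta(K)$. By \eqref{eq:R}, the function
  $\ell\circ\lambda$ is not constant, and the elements $x_k$ of
  Lemma~\ref{l:matching} belong to $X(\theta,T)$. This proves the claim.
  The sets $X(\theta,T)$ are directed downwards, so they have a common
  point $x$. Then $\lambda(t)\gR xt$ for every $t\in K$. Moreover
  $x\notin K$, because $xK$ meets two $\mathcal R$-classes. Dually, there
  is $x'\notin K$ with $\rho(s)\gL sx'$ for every $s\in K$.

  To see that $x=x'$, choose a marker $w$ with $x,x'\in Y$. Since
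  $\ell(\lambda(v_jwe))=xv_j$, we may apply Lemma~\ref{l:matching}, with
  $T=\{we\}$. For large $k$, it gives
  \[
    u_kx_k=r(ewu_kx')=u_kx'\quad\text{and}\quad
    x_k=\ell(x_kwe)=\ell(xwe)=x.
  \]
  Hence $x=x'$. It remains to recall that $\lambda(t)\gL t\gL xt$ and
  $\rho(s)\gR s\gR sx$.
\end{proof}

\begin{Cor}
  \label{c:rank}
  If $K_A$ and $K_B$ are isomorphic as abstract semigroups, then
  $|A|=|B|$.
\end{Cor}

\begin{proof}
  The monoid $\Omega(K)$ acts on the left of the set of
  $\mathcal R$-classes of $K$. The resulting transformation monoid $\bar F$
  depends only on the abstract semigroup $K$. By Theorem~\ref{t:Hclasses},
  the natural homomorphism $F\to\bar F$ is onto. By
  Lemma~\ref{l:faithful}(a), each element of $F\setminus K$ is the only
  preimage of its image. Now, the letters are the only elements of
  $F\setminus\{1\}$ that are not products of two elements of
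  $F\setminus\{1\}$. Hence $\bar F$ has exactly $|A|$ elements with the
  corresponding property.
\end{proof}

\section{Embedding problems}
\label{sec:embedding}

Theorem~\ref{t:Hclasses} leaves open what happens inside the
$\mathcal H$-classes. To settle this, we need finite images of $G$ in which
certain sandwich products take prescribed values.

\begin{Prop}
  \label{p:lifting}
  Let $\theta$ be a finite quotient and let $x\in F\setminus K$. Let
  $\alpha:\Gamma\to\theta(G)$ be an onto homomorphism with kernel $N$,
  where $\Gamma\in\pv H$. Then there are a continuous onto homomorphism
  $\Pi:G\to\Gamma$ with $\alpha\Pi=\theta|_G$, and elements
  $\gamma\in\Gamma$, $t,t'\in Ke$, and $s_n\in eK$ $(n\in N)$, such that
  \begin{equation}
    \label{eq:prescribed}
    \Pi(s_nxt)=\gamma\quad\text{and}\quad\Pi(s_nxt')=n\gamma
    \qquad(n\in N).
  \end{equation}
\end{Prop}

\begin{proof}
  Choose a marker $w$ with $x\in Y$ and $\theta(w)\in\theta(K)$, and let
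  $q=q_w$. Define $\kappa:F\to\theta(G)$ by $\kappa(z)=\theta(qwzwe)$. By
  \eqref{eq:q}, we have $\kappa(zwz')=\kappa(z)\kappa(z')$. Since $qwe=e$,
  we also have $\kappa(gq)=\theta(g)$ for $g\in G$.

  As $\theta(F)$ is finite, there are distinct indices $i_n$ ($n\in N$) for
  which the elements $\theta(u_{i_n})$ coincide, and distinct indices $j$
  and $j'$ with $\theta(v_j)=\theta(v_{j'})$. The $2|N|$ elements
  $u_{i_n}xv_j$ and $u_{i_n}xv_{j'}$ of $Y$ are distinct, and they all have
  the same image under $\kappa$, say $\alpha(\gamma)$. Compose $\kappa|_Y$
  with a set-theoretic section of $\alpha$, and modify the result on small
  clopen neighborhoods of these points. This gives a continuous function
  $f:Y\to\Gamma$ such that
  \[
    \alpha f=\kappa|_Y,\qquad f(u_{i_n}xv_j)=\gamma,\qquad
    f(u_{i_n}xv_{j'})=n\gamma.
  \]
  The uniqueness in Lemma~\ref{l:P} yields $\alpha P_f=\kappa$.

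  Put $\Pi(g)=P_f(gq)$ for $g\in G$. Then $\alpha\Pi=\theta|_G$, and $\Pi$
  is a continuous homomorphism, because
  \begin{equation}
    \label{eq:hom}
    P_f(gq)P_f(g'q)=P_f(gqwg'q)=P_f(gg'q).
  \end{equation}
  In particular, $P_f(q)=\Pi(e)=1$. Let $s_n=qwu_{i_n}$, $t=v_jwe$, and
  $t'=v_{j'}we$. Then
  $\Pi(s_nxt)=P_f(q)f(u_{i_n}xv_j)P_f(q)=\gamma$, and similarly
  $\Pi(s_nxt')=n\gamma$. Finally, $\Pi(G)$ contains $N$ and is mapped onto
  $\theta(G)$ by $\alpha$, so $\Pi$ is onto.
\end{proof}

Let $G_E$ be the intersection of $G$ with the closed subsemigroup generated
by the idempotents of $K$. It is the maximal subgroup of that subsemigroup
at $e$. The next result was conjectured by Steinberg
\cite[Conjecture~3 in the arXiv version]{Steinberg}, under the additional
hypothesis that \pv H contains cyclic groups of infinitely many prime
orders. It is not used later.

\begin{Thm}
  \label{t:idempotents}
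  If \pv H is nontrivial and closed under extension, then $G_E$ is a free
  pro-\pv H group of countably infinite rank.
\end{Thm}

\begin{proof}
  We first show that $\Pi(G_E)\supseteq N$ when Proposition~\ref{p:lifting}
  is applied with $x=1$. For $s\in eK$ and $z\in Ke$, we have
  $sz=(se)(s^\omega z^\omega)(ez)$ and $s^\omega z^\omega\in G_E$. Hence,
  with $h=\Pi(et)$ and $h'=\Pi(et')$,
  \[
    \gamma^{-1}n\gamma=\Pi(s_nt)^{-1}\Pi(s_nt')\in h^{-1}\Pi(G_E)h'
    \qquad(n\in N).
  \]
  So the subgroup $\Pi(G_E)$ contains a coset of $N$, and therefore $N$.

  The group $G_E$ is metrizable and pro-\pv H. By Iwasawa's criterion
  \cite[Corollary~3.5.10]{RZ}, it suffices to prove the following: given
  continuous onto homomorphisms $\pi:G_E\to Q_0$ and
  $\alpha_0:\Gamma_0\to Q_0$ with $\Gamma_0\in\pv H$, the homomorphism
  $\pi$ lifts to a continuous onto homomorphism $G_E\to\Gamma_0$. Choose a
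  finite quotient $\theta$ such that $\pi$ factors through $\theta|_{G_E}$.
  Replacing $\Gamma_0$ by a pullback, we may assume that
  $\pi=\theta|_{G_E}$. Then $Q_0$ is a subgroup of $Q=\theta(G)$.

  Let $g_1=1,g_2,\dots,g_m$ represent the right cosets of $Q_0$ in $Q$.
  Identify $g\in Q$ with the monomial matrix whose $(i,j)$-entry is
  $g_igg_j^{-1}$ if this element lies in $Q_0$, and is zero otherwise. Let
  $\Gamma$ be the group of monomial matrices over $\Gamma_0$ whose
  entrywise image under $\alpha_0$ belongs to $Q$, and let
  $\alpha:\Gamma\to Q$ be the resulting onto homomorphism. Its kernel is
  $N=(\ker\alpha_0)^m$, so $\Gamma\in\pv H$. Taking the $(1,1)$-entry gives
  an onto homomorphism $\beta:\alpha^{-1}(Q_0)\to\Gamma_0$ with
  $\alpha_0\beta=\alpha$. By the first paragraph, there is a continuous lift
  $\Pi:G\to\Gamma$ of $\theta|_G$ with $\Pi(G_E)=\alpha^{-1}(Q_0)$. Then
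  $\beta\Pi|_{G_E}$ is the required lift of $\pi$.
\end{proof}

\section{The translational hull}
\label{sec:hull}

We call \pv H \emph{slim} if every group in \pv H is isomorphic to a
quotient $\Gamma/N$ with $\Gamma\in\pv H$ and $C_\Gamma(N)\le N$. The name
is borrowed from the profinite groups in which open subgroups have trivial
centralizers. The base group of a regular wreath product $(\Zp)\wr Q$ is
its own centralizer. Hence every nontrivial pseudovariety closed under
extension is slim. So is the pseudovariety of nilpotent groups, as one sees
by treating each Sylow subgroup separately. A nontrivial pseudovariety of
Abelian groups is not slim.

\begin{Thm}
  \label{t:hull}
  Let \pv H be a nontrivial pseudovariety of groups. Then
  $\omega^K:F\to\Omega(K)$ is an isomorphism if and only if \pv H is slim.
  In particular, the free profinite monoid is the translational hull of its
  minimum ideal.
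\end{Thm}

\begin{proof}
  By Lemma~\ref{l:faithful}, the homomorphism $\omega^K$ is injective.

  Suppose that \pv H is slim, and let $(\lambda,\rho)\in\Omega(K)$. We may
  assume that the second alternative of Theorem~\ref{t:Hclasses} holds, for
  some $x\notin K$. By Green's Lemma, for $t\in Ke$ and $s\in eK$ there are
  $c(t),d(s)\in G$ such that $\lambda(t)=xt\,c(t)$ and $\rho(s)=d(s)\,sx$.
  As $\lambda$ and $\rho$ are linked,
  \begin{equation}
    \label{eq:twist}
    sxt\,c(t)=d(s)\,sxt\qquad(s\in eK,\ t\in Ke).
  \end{equation}
  Thus all the elements $c(t)$ and $d(s)$ are conjugate in $G$.

  Let $\theta$ be a finite quotient. Choose an onto homomorphism
  $\alpha:\Gamma\to\theta(G)$, with $\Gamma\in\pv H$, whose kernel $N$
  contains $C_\Gamma(N)$. Take $\Pi$, $\gamma$, $t$, $t'$, and $s_n$ from
  Proposition~\ref{p:lifting}. From \eqref{eq:prescribed} and
  \eqref{eq:twist}, we get
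  \[
    \gamma\,\Pi(c(t))=\Pi(d(s_n))\,\gamma
    \quad\text{and}\quad
    n\gamma\,\Pi(c(t'))=\Pi(d(s_n))\,n\gamma.
  \]
  By the first equality, $\delta=\Pi(d(s_n))$ does not depend on $n$. By
  the second, neither does $n^{-1}\delta n$. Hence
  $\delta\in C_\Gamma(N)\le N$, that is, $\theta(d(s_n))=\theta(e)$. By
  conjugacy, $\theta$ maps all the values of $c$ and $d$ to $\theta(e)$. As
  $\theta$ is arbitrary, all these values are equal to $e$. So
  $(\lambda,\rho)$ agrees with $\omega^K(x)$ on $Ke$ and $eK$,
  respectively. Since $K=KeK$, it follows that
  $(\lambda,\rho)=\omega^K(x)$.

  Conversely, suppose that $\omega^K$ is onto, and let $Q\in\pv H$.
  Proposition~\ref{p:lifting}, applied to the trivial finite quotient,
  gives an open normal subgroup $U$ of $G$ with $G/U\simeq Q$. We claim
  that $C_G(U)$ is trivial. Let $c\in C_G(U)$. Choose a finite quotient
  $\theta$ with $\ker(\theta|_G)\le U$ and a word $x$ with
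  $\theta(x)\in\theta(K)$. Put $q=q_x$ and define, for $s,t\in K$,
  \[
    \lambda(t)=(xte)^\omega\,c\,xt,\qquad
    \rho(s)=sx\,qcq^{-1}\,(esx)^\omega.
  \]
  The idempotent $(xte)^\omega$ depends only on the $\mathcal R$-class of
  $t$, so $\lambda(tt')=\lambda(t)t'$. Dually, $\rho(s's)=s'\rho(s)$. The
  elements $s\lambda(t)$ and $\rho(s)t$ are $\mathcal H$-equivalent. To
  prove them equal, we may multiply both by $e$ on each side, and so assume
  that $s\in eK$ and $t\in Ke$. In that case,
  \[
    (xte)^\omega=xt(ext)^{-1}\quad\text{and}\quad
    (esx)^\omega=(sxe)^{-1}sx.
  \]
  By \eqref{eq:q}, we have $sxt=(sxe)\,qu\,(ext)$ for some $u\in U$. Hence
  \[
    s\lambda(t)=(sxe)\,quc\,(ext)=(sxe)\,qcu\,(ext)=\rho(s)t.
  \]
  Thus $(\lambda,\rho)$ is a bitranslation, and it is induced by some
  $x'\in F$. Since $x't=\lambda(t)\gR xt$ for all $t\in K$,
  Lemma~\ref{l:faithful}(a) gives $x'=x$. Therefore
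  $exe=e\lambda(e)=c\,exe$, and $c=e$, as claimed.

  As $V$ runs over the open normal subgroups of $G$ contained in $U$, the
  closed sets $\{g\in G\setminus U:[g,U]\subseteq V\}$ are directed
  downwards. By the claim, they have empty intersection, so one of them is
  empty. For that $V$, the groups $\Gamma=G/V\in\pv H$ and $N=U/V$ satisfy
  $C_\Gamma(N)\le N$ and $\Gamma/N\simeq Q$.
\end{proof}

\begin{Cor}
  \label{c:ideals}
  If \pv H is slim, then $F$ is the translational hull of each of its
  ideals. In particular, all bitranslations of ideals of $F$ are
  continuous.
\end{Cor}

\begin{proof}
  A bitranslation $(\lambda,\rho)$ of an ideal $I$ restricts to one of
  $K=K^2$, and the restriction is induced by a unique $x\in F$. For
  $z\in I$ and $t\in K$, we have $\lambda(z)t=\lambda(zt)=xzt$. By
  Lemma~\ref{l:faithful}, $\lambda(z)=xz$. Dually, $\rho(z)=zx$.
\end{proof}

Theorem~\ref{t:hull} also allows us to extend homomorphisms from the
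minimum ideal to the whole monoid.

\begin{Thm}
  \label{t:onto}
  Let \pv H be slim and let $\varphi:K_A\to K_B$ be a continuous onto
  homomorphism. Then $\varphi$ extends to a continuous monoid homomorphism
  $F_A\to F_B$, and $|A|\ge|B|$. If $|A|=|B|$, then the extension is the
  isomorphism induced by a bijection $A\to B$.
\end{Thm}

\begin{proof}
  Let $x\in F_A$. If $\varphi(t)=\varphi(t')$, then
  \[
    \varphi(s)\varphi(xt)=\varphi(sx)\varphi(t)=\varphi(s)\varphi(xt')
    \qquad(s\in K_A),
  \]
  and so $\varphi(xt)=\varphi(xt')$ by the dual of Lemma~\ref{l:faithful}.
  This and the dual argument show that $\varphi(t)\mapsto\varphi(xt)$ and
  $\varphi(s)\mapsto\varphi(sx)$ are well defined. They form a
  bitranslation of $K_B$. By Theorem~\ref{t:hull} and
  Lemma~\ref{l:faithful}, there is a unique $\tilde\varphi(x)\in F_B$ with
  $\tilde\varphi(x)\varphi(t)=\varphi(xt)$ for all $t\in K_A$. By
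  uniqueness, $\tilde\varphi$ is a monoid homomorphism extending $\varphi$.
  Its graph is closed, so it is continuous.

  Let $X=\tilde\varphi(A)\setminus\{1\}$. The image of $\tilde\varphi$ is
  contained in $\{1\}\cup XF_B$, whence $K_B\subseteq XF_B$. Let $n\ge2$ be
  at least the length of every word in $X$. All $|B|^n$ words of length $n$
  are prefixes of elements of $K_B$. For $x\in X$, the elements of $xF_B$
  have $|B|^{n-|x|}$ prefixes of length $n$ if $x$ is a word, and only one
  otherwise. This number is at most $|B|^{n-1}$, with equality only when
  $x$ is a letter. Hence $|A|\ge|X|\ge|B|$, and $X=B$ if $|A|=|B|$.
\end{proof}

\section{Uniqueness of the topology}
\label{sec:topology}

By faithfulness, the topology of $F$ is determined by that of $G$. The
theorem of Nikolov and Segal does not apply directly to $G$, which is not
finitely generated. We apply it instead to well chosen finitely generated
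subgroups.

\subsection{Two lemmas on profinite groups}
\label{sec:groups}

This subsection is auxiliary. It relies on three known results, in which
$d(\Gamma)$ denotes the least number of generators of $\Gamma$.
\begin{enumerate}[(i)]
\item If a noncyclic finite group $\Gamma$ has a unique minimal normal
  subgroup $L$, then $d(\Gamma)=\max\{2,d(\Gamma/L)\}$ \cite{LM}.
\item If $\Gamma$ is finite and $d(\Gamma)\le d$, then every generating
  $d$-tuple of a quotient of $\Gamma$ lifts to a generating $d$-tuple of
  $\Gamma$ \cite{Gaschutz}.
\item Subgroups of finite index in a topologically finitely generated
  profinite group are open \cite{NS}. Consequently, every homomorphism from
  such a group to a profinite group is continuous.
\end{enumerate}

\begin{Lemma}
  \label{l:pair}
  Every profinite group $U$ has elements $g$ and $h$ with the following
  property. If $O$ is a closed subgroup containing $g$ and $h$, then every
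  continuous homomorphism from $O$ to a finite group that kills $g$ and $h$
  has solvable image.
\end{Lemma}

\begin{proof}
  Call such a pair \emph{good}. Onto homomorphisms of finite groups map
  good pairs to good pairs, and a pair in $U$ is good if its image in every
  finite continuous quotient is. By compactness, we may therefore assume
  that $U$ is finite and nontrivial, and argue by induction on $|U|$. Let
  $L$ be a minimal normal subgroup, and let $(g_0,h_0)$ have good image in
  $U/L$. If $L$ is Abelian, then $(g_0,h_0)$ is good.

  Otherwise, $L$ is a direct product of non-Abelian simple groups. Put
  $\Delta=\langle g_0,h_0\rangle L$ and write
  $L=L_1\times\cdots\times L_m$, where the $L_i$ are minimal normal
  subgroups of $\Delta$. The image of $L_i$ is the unique minimal normal
  subgroup of $\Delta_i=\Delta/C_\Delta(L_i)$, and $g_0$ and $h_0$ generate
  $\Delta_i$ modulo this image. By (i) and (ii), there are
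  $l_i,l_i'\in L_i$ such that the images of $g_0l_i$ and $h_0l_i'$ generate
  $\Delta_i$. Let $g=g_0l_1\cdots l_m$, $h=h_0l_1'\cdots l_m'$, and
  $D=\langle g,h\rangle$. Then $D$ induces on each $L_i$ the same
  automorphisms as $\Delta$.

  Let $D\le O\le U$ and let $N$ be the normal closure of $D$ in $O$. The
  group $O/N(O\cap L)$ is solvable by the choice of $(g_0,h_0)$. So it
  suffices to show that $O\cap L\le N$. The projection of $O\cap L$ on
  $L_i$ is normalized by $D$, hence by $\Delta$, so it is trivial or equal
  to $L_i$. Thus $O\cap L$ is a subdirect product of non-Abelian simple
  groups, and hence a direct product of such groups. It follows that
  $O\cap L=(N\cap L)\times R$, where $R$ is the centralizer of $N\cap L$ in
  $O\cap L$. As $R$ is normal in $O$ and meets $N$ trivially, it is
  centralized by $D$. Its projection on $L_i$ is then central in $L_i$,
  hence trivial. So $R=1$.
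\end{proof}

\begin{Lemma}
  \label{l:open}
  Let $\pi$ be a continuous homomorphism from a profinite group $C$ onto a
  finite group $Q$ without nontrivial solvable normal subgroups. Then
  $U=\ker\pi$ is open in every compact group topology $\tau$ on $C$.
\end{Lemma}

\begin{proof}
  Compact connected groups are divisible \cite{Mycielski}, whereas $C$ is
  residually finite. So $(C,\tau)$ is totally disconnected, that is,
  profinite. For a finite set $Z\subseteq C$, let $[Z]$ be the subgroup it
  generates, closed in the original topology. By (iii), the inclusion
  $[Z]\to(C,\tau)$ is continuous. Hence the two topologies agree on $[Z]$,
  and $[Z]$ is also the $\tau$-closure of $\langle Z\rangle$.

  Choose a finite set $Z$ with $\pi(Z)=Q$ that contains a good pair of $U$.
  There is a $\tau$-open normal subgroup $V$ of $C$ with $V\cap[Z]\le U$.
  The formula $\pi'(zv)=\pi(z)$, for $z\in[Z]$ and $v\in V$, defines a
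  $\tau$-continuous homomorphism $\pi':[Z]V\to Q$.

  Let $v\in V$ and $O=[Z\cup\{v\}]$. Then $O\le[Z]V$, and $\pi'|_O$ is
  continuous in the original topology. As $\pi'$ kills the good pair, the
  group $\pi'(O\cap U)$ is solvable. It is normal in $\pi'(O)=Q$, and so it
  is trivial. Since $O=[Z](O\cap U)$, the homomorphisms $\pi$ and $\pi'$
  agree on $O$. In particular, $\pi(v)=1$. Thus $V\le U$.
\end{proof}

\subsection{Rigidity}
\label{sec:rigidity}

The hypothesis of the next two results holds, in particular, for the
pseudovariety of all finite groups.

\begin{Thm}
  \label{t:topology}
  Suppose that \pv H is closed under extension and contains a nonsolvable
  group. Let $I$ be a subsemigroup of $F$ containing $K$. Then every compact
  semigroup topology $\tau$ on $I$ coincides with the topology induced from
  $F$.
\end{Thm}

\begin{proof}
  The group $G=eIe$ is $\tau$-compact. A compact semigroup which is
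  algebraically a group is a topological group, so $\tau$ induces a compact
  group topology on $G$.

  Let $S\in\pv H$ be a non-Abelian simple group. For a finite quotient
  $\theta$, the regular wreath product $\Gamma=S\wr\theta(G)$ belongs to
  \pv H. Its base group has trivial centralizer, so $\Gamma$ has no
  nontrivial solvable normal subgroup. Proposition~\ref{p:lifting} gives a
  continuous onto homomorphism $\Pi:G\to\Gamma$ with
  $\ker\Pi\le\ker(\theta|_G)$. By Lemma~\ref{l:open}, the latter kernel is
  $\tau$-open. As $\theta$ is arbitrary, the identity mapping
  $(G,\tau)\to G$ is continuous.

  By Lemma~\ref{l:faithful}, its dual, and Green's Lemma, the continuous
  mappings $F\to G$ given by $z\mapsto szt$, with $s\in eK$ and $t\in Ke$,
  separate the points of $F$. Since $F$ is compact, they define its
  topology. Their restrictions to $I$ are $\tau$-continuous, by the
  preceding paragraph. So the inclusion $(I,\tau)\to F$ is continuous, and
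  by compactness it is an embedding.
\end{proof}

\begin{Cor}
  \label{c:rigid}
  Suppose that \pv H is closed under extension and contains a nonsolvable
  group. Every abstract isomorphism from an ideal of $F_A$ onto an ideal of
  $F_B$ is induced by a unique bijection $A\to B$. In particular, the
  groups of abstract automorphisms of $F_A$, of $\overline\Omega_A\barH$,
  and of $K_A$ are all isomorphic to the symmetric group on $A$.
\end{Cor}

\begin{proof}
  Such an isomorphism $\varphi$ maps $K_A$ onto $K_B$. By
  Theorem~\ref{t:topology}, this restriction is a homeomorphism. By
  Corollary~\ref{c:rank} and Theorem~\ref{t:onto}, it agrees with an
  isomorphism $\sigma:F_A\to F_B$ induced by a bijection $A\to B$. For $z$
  in the domain of $\varphi$ and $t\in K_A$, we have
  $\varphi(z)\sigma(t)=\varphi(zt)=\sigma(z)\sigma(t)$. So
  $\varphi(z)=\sigma(z)$ by Lemma~\ref{l:faithful}. The same argument shows
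  that $\sigma$ is determined by its restriction to $K_A$.
\end{proof}

\subsection{An example}
\label{sec:example}

Some hypothesis on \pv H is needed in Theorem~\ref{t:topology}. Let
$\pv{Ab}_p$ be the pseudovariety of elementary Abelian $p$-groups.

\begin{Prop}
  \label{p:wild}
  If $\pv H=\pv{Ab}_p$, then $F$ has an automorphism that fixes every word
  and is discontinuous on $K$.
\end{Prop}

\begin{proof}
  For a marker $w$ and $n\ge1$, let $C_{w,n}$ be the set of products of at
  most $n$ elements of the form $e_1xe_2$, where $x\in Y_w$ and $e_1\in eK$
  and $e_2\in Ke$ are idempotents. These sets form a countable, upward
  directed family of compact subsets of $G$. Their union $G_0$ is a
  subgroup. It is dense, because it contains $eA^*e$.

  Suppose that $G_0=G$. By Baire's theorem, some $C_{w,n}$ has nonempty
  interior. Finitely many translates of it cover $G$, so $G=C_{w,n}$ for a
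  suitable choice of $w$ and $n$. Let $q=q_w$. By \eqref{eq:hom}, each
  continuous $f:Y_w\to\Zp$ gives a homomorphism $\Pi_f(g)=P_f(gq)$ on $G$,
  and $P_f(q)=0$. For fixed $z$ and $z'$, the element $\partial_f(z,z')$ is
  a linear combination of the values of $f$ at no more than four points,
  which do not depend on $f$. By \eqref{eq:cocycle}, we have
  $P_f(e_i)=-\partial_f(e_i,e_i)$. Expanding $P_f(e_1xe_2q)$ by
  \eqref{eq:cocycle}, we see that it involves at most $21$ values of $f$.
  Hence, for each $g\in G$, there are at most $21n$ points such that
  $\Pi_f(g)=0$ whenever $f$ vanishes at all of them. But
  \[
    \Pi_f(qwu_1wu_2\cdots wu_mwe)=f(u_1)+\cdots+f(u_m),
  \]
  which is a contradiction for $m>21n$.

  Thus $G_0$ is a proper dense subspace of the $\Zp$-vector space $G$.
  Choose an automorphism $\beta\ne\mathrm{id}$ of $G$ that fixes $G_0$
  pointwise; it is necessarily discontinuous. Each element of $K$ is
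  uniquely of the form $e_2ge_1$, with $g\in G$ and $e_1,e_2$ as above. Map
  it to $e_2\beta(g)e_1$, and fix every element of $F\setminus K$. The set
  $F\setminus K$ is a submonoid, since $w^2$ is not a factor of a product
  of two elements of $Y_w$. Moreover, for $x\notin K$,
  \[
    xe_2=(xe_2)^\omega(exe_2)\quad\text{and}\quad
    e_1x=(e_1xe)(e_1x)^\omega,
  \]
  where $exe_2$ and $e_1xe$ belong to $G_0$, as does $e_1e_2$. It follows
  that our bijection is an automorphism of $F$.
\end{proof}

Table~\ref{tab:summary} collects the results, with Y for yes, N for no, and
a question mark for cases that we have not decided. Its last row concerns
the trivial pseudovariety of groups, which has been excluded so far. There,
$K$ is a rectangular band with continuum many rows and columns for every
alphabet, and arbitrary permutations of the rows give both bitranslations
and automorphisms.

\begin{table}[ht]
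  \centering
  \begin{tabular}{l||c|c|c|}
    & $K$ determines & & unique compact\\
    \pv H & $|A|$ & $\Omega(K)=F$ & topology on $K$\\
    \hline
    all finite groups & Y & Y & Y\\
    extension closed, not solvable & Y & Y & Y\\
    solvable, nilpotent, or $p$-groups & Y & Y & ?\\
    $\pv{Ab}_p$ & Y & N & N\\
    trivial & N & N & N\\
    \multicolumn{4}{c}{}
  \end{tabular}
  \caption{What the minimum ideal determines}
  \label{tab:summary}
\end{table}

\end{document}
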